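\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tnh}{\operatorname{th}}
\newcommand{\cth}{\operatorname{cth}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}

\title{Spin 1 particle and magnetic monopole in the Lobachevsky space:\\
bound states with arbitrary total angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonrelativistic spin 1 particle is considered in the Lobachevsky space in the field of a Dirac
monopole, together with a Coulomb or oscillator potential. This problem has so far been solved only
for the minimum total angular momentum $j$, and only for a modified Duffin--Kemmer--Petiau equation.
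We treat all $j$, for both the modified and the original equation.

The coupled radial equations are solved by convergent series with explicit three-term matrix
recurrences, and a necessary and sufficient quantization condition is obtained. For the three series
of levels that survive in the flat limit, we derive two-sided bounds and closed formulas with a
proved remainder. The spectra previously proposed from a partial polynomial condition for Heun
functions are shown to be incorrect.

Finally, we prove that the total number of bound states is infinite, for any monopole charge and
however weak the potential. Every sufficiently large $j$ carries exactly one level. Its binding
energy decreases as $j^{-4}$, with a coefficient that is found explicitly.
\end{abstract}

\section{Introduction}

A spin 1 particle in the field of a Dirac monopole is described by three coupled radial functions
even in the nonrelativistic limit. Veko, Kazmerchuk, Ovsiyuk, Kisel, Ishkhanyan and Red'kov
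\cite{Veko} (see also \cite{UJP}) derived the corresponding equations from the
Duffin--Kemmer--Petiau (DKP) equation. In flat space they decoupled the system and found three series
of Coulomb and oscillator levels, labelled by the roots of a cubic equation.

The Lobachevsky space proved harder. In \cite{Veko} the DKP equation was first simplified by an
additional interaction term. Even then, for a monopole of strength $k\ne0$, only the one-component
case $j=|k|-1$ was solved. For $k=0$ two of the three equations are of Heun type, and spectra were
proposed by imposing one of the two conditions for a polynomial solution. Prescriptions of this kind
were later used for related problems \cite{PFMT,Doklady}. We know of no solution of the coupled
problem with $j\ge|k|$.

The present paper treats that problem. We call the modified equation of \cite{Veko} \emph{model I}
and the original DKP equation \emph{model II}, and put $\rho=1/2$ and $\rho=1$, respectively. Section
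2 sets up the radial equations. Sections 3 and 4 give their solutions and an exact quantization
condition. Section 5 locates the three main series of levels, and Section 6 compares them with the
Heun spectra of \cite{Veko}. Section 7 deals with large $j$.

The tools are classical. Connection coefficients were expressed as limits of Frobenius coefficients
by Sch\"afke and Schmidt \cite{SS}, and a quantization rule of this type was proposed for a scalar
problem in \cite{Kufel}. Matrix hypergeometric series were studied by Tirao \cite{Tirao}. The risks
of quantizing by truncation of a three-term recurrence are discussed, for other models, in
\cite{Fernandez}. The binding mechanism of Section 7 is the one known for weak potentials on a line
\cite{Simon}.

Let $R$ be the curvature radius and $m$ the mass. The three main series are, for the Coulomb field,
\begin{equation}
E=-\frac{me^4}{2\hbar^2N^2}-\frac{\hbar^2}{2mR^2}\left(N^2-\rho\beta_i\right)+O(R^{-4}),
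\qquad N=n+L_i+1,
\label{I1}
\end{equation}
and for the oscillator,
\begin{equation}
E=\hbar N\sqrt{\frac Km+\frac{\hbar^2}{4m^2R^4}}
-\frac{\hbar^2}{2mR^2}\left(N^2+\frac14-\rho\beta_i\right)+O(R^{-4}),
\qquad N=2n+L_i+\frac32 .
\label{I2}
\end{equation}
Here $L_i$ and $\beta_i$ are given by (\ref{cubic}) and (\ref{beta}). For $k\neq0$ it is assumed that
the value of $N$ belongs to one series only.

At fixed $R$, each sufficiently large $j$ carries exactly one level. For the Coulomb field it is
\begin{equation}
E_j=-\frac{e^2}{R}-\rho^4\,\frac{me^4}{2\hbar^2}\,\frac{1+O(1/j)}{j^4},
\label{I3}
\end{equation}
and a similar formula holds for the oscillator. Thus the number of bound states is infinite. A
spinless particle in the same potentials has only finitely many \cite{IS,Enciso}. For a scalar
particle, finiteness holds more generally for bounded potentials that approach their limit faster than
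$r^{-2}$ \cite{SW}.

\section{Lobachevsky space. The radial Pauli equations}

We set $\hbar=c=R=1$ and denote the mass by $M$. The two models differ in the coefficient $h(r)$ of
the spin connection term $\beta^1j^{31}+\beta^2j^{32}$ of the DKP equation \cite[Sec.~6]{Veko}. With
$w'/w=h$,
\begin{equation}
\text{I:}\quad h=\frac1{\sh r},\quad w=\tnh\frac r2\,;\qquad\qquad
\text{II:}\quad h=\cth r,\quad w=\sh r .
\end{equation}
The monopole parameter $k$ is an integer or a half-integer. We take $j=|k|,|k|+1,\dots$ with $j>0$.
The remaining sectors, $j=|k|-1$ and $j=k=0$, have one component and involve no coupling. Put
\begin{gather}
a=\sqrt{\tfrac12(j+k)(j-k+1)},\qquad b=\sqrt{\tfrac12(j-k)(j+k+1)},\qquad a^2-b^2=k,\nonumber\\
\lambda^2=a^2+b^2=j(j+1)-k^2=\ell(\ell+1),\qquad \lambda,\ell>0 .
\end{gather}

In the ten radial equations of \cite[Sec.~7]{Veko}, $h$ enters through $d/dr+h$ and $d/dr+2h$.
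Eliminate the four nondynamical components and include a potential $V$. The triples
$\Phi=(f_2,f_3,f_4)$ and $\mathsf E=(f_5,f_6,f_7)$ then satisfy
\[
M(\epsilon-V)\,i\mathsf E=(M^2+\mathcal C)\Phi,\qquad
M(\epsilon-V)\,\Phi=(M^2+\mathcal G)\,i\mathsf E .
\]
The operators $\mathcal C$ and $\mathcal G$ are symmetric in $L^2(w^2dr)$. Their quadratic forms on a
triple $\Psi=F/w$ are the first three terms and the last term, respectively, of
\begin{equation}
q[F]=\int_0^\infty\!\left(\Big|F_1'+\frac{aF_2}{\sh r}\Big|^2+\Big|F_3'+\frac{bF_2}{\sh r}\Big|^2
+\frac{|aF_1-bF_3|^2}{\sh^2r}+\Big|F_2'+hF_2+\frac{aF_1+bF_3}{\sh r}\Big|^2\right)dr .
\label{q}
\end{equation}
In model II these are the squared norms of the gauge-covariant curl and divergence. We add the two
equations, put $\epsilon=M+E$, and neglect the small component $\Phi-i\mathsf E$. This gives the Pauli
equation $2M(E-V)\Psi=(\mathcal C+\mathcal G)\Psi$ for $\Psi=\Phi+i\mathsf E$. All results below refer
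to this equation.

The potentials are $V=-\alpha\cth r$ and $V=\frac12K\tnh^2r$, with $\alpha,K>0$. Write
$V=E_\infty-W/2M$ and $E=E_\infty-\kappa^2/2M$, where
\begin{equation}
\begin{array}{llll}
\text{Coulomb:}& E_\infty=-\alpha,& \gamma=M\alpha,& W=2\gamma(\cth r-1);\\[1mm]
\text{oscillator:}& E_\infty=K/2,& \gamma=MK,& W=\gamma/\ch^2r .
\end{array}
\end{equation}
In both cases
\begin{equation}
0<W\le\frac{\gamma}{\sh^2r},\qquad \int_0^\infty W\sh r\,dr\le2\gamma .
\label{W}
\end{equation}
Integration by parts in (\ref{q}) gives the radial system
\begin{equation}
\cH F\equiv-F''+(U-W)F=-\kappa^2F,\qquad
U=\frac{Q}{\sh^2r}+(h^2-h')\,\Pi+\frac{h+\cth r}{\sh r}\,T,
\label{main}
\end{equation}
where
\[
Q=\diag(2a^2,\lambda^2,2b^2),\qquad \Pi=\diag(0,1,0),\qquad
T=\begin{pmatrix}0&a&0\\a&0&b\\0&b&0\end{pmatrix}.
\]
For $j=|k|$ one of $a,b$ vanishes and the corresponding component, $F_1$ or $F_3$, is absent. We
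denote the number of components by $d$, so $d=3$ or $2$.

We use the regular boundary condition $F(0)=0$, that is, the Friedrichs extension of $\cH$ in
$L^2(dr)$. Its form domain is $H^1_0(0,\infty)$ and its essential spectrum is $[0,\infty)$. A
\emph{level} is an eigenvalue with $\kappa>0$. Each level carries the usual $(2j+1)$-fold degeneracy.

Introduce $B=T+\Pi$, $P=Q+2B$ and $z=\tnh(r/2)$. Then
\begin{equation}
U=\frac{P}{\sh^2r}+\Delta(r),\qquad
\Delta_{\rm I}=\tfrac12(1-z^2)B,\qquad \Delta_{\rm II}=(1-z^2)B+z^2\,\Pi .
\label{split}
\end{equation}
In model I this is $U=[Q+(1+\ch r)B]/\sh^2r$, the system of \cite[Sec.~8]{Veko}. For $k\ne0$ the
matrices $Q$ and $B$ have no common eigenvector, so no constant transformation splits off an equation.

The matrix $P$ is twice the flat-space mixing matrix of \cite{Veko}. For real $F$ and $d=3$,
\[
F^{T}PF=2(aF_1+F_2)^2+2(bF_3+F_2)^2+(\lambda^2-2)F_2^2,\qquad \lambda^2\ge3|k|+2 .
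\]
For $d=2$ one of the squares is missing and $\lambda^2-2$ is replaced by $\lambda^2$. Hence $P\ge0$,
and $P>0$ when $k\ne0$; in \cite{Veko} this was checked numerically. Since $P$ is tridiagonal with
nonzero off-diagonal entries, its eigenvalues are simple. We write them as $L_i(L_i+1)$ with
$L_i\ge0$, and denote the real unit eigenvectors by $v_i$. The characteristic equation is
\begin{equation}
L_i(L_i+1)=\lambda^2+\xi_i,\qquad \xi^3-2\xi^2-(4\lambda^2+k^2)\,\xi-2k^2=0 .
\label{cubic}
\end{equation}
For $j=|k|$ the root $\xi=-|k|$ belongs to the absent component and is dropped.

\section{Solutions of the radial equations for arbitrary $j$}

Let $\eta=1$ for the Coulomb field and $\eta=2$ for the oscillator. In each of the four cases we
choose a variable $x\in(0,1)$ and a substitution $F\to H$ that bring (\ref{main}) to the form
\begin{equation}
\big[\theta(\theta-1)-P\big]H=x\,A_1(\theta)H+x^2A_2(\theta)H,\qquad \theta=\eta\,x\frac{d}{dx}.
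\label{canon}
\end{equation}

In model I, the variable $z$ turns (\ref{main}) into
\[
\frac{d}{dz}(1-z^2)\frac{dF}{dz}=\left(\frac P{z^2}-Q+\frac{4(\kappa^2-W)}{1-z^2}\right)F,
\qquad W=\frac{\gamma(1-z)^2}{z}\quad\text{or}\quad W=\frac{\gamma(1-z^2)^2}{(1+z^2)^2}.
\]
The noncommuting matrices govern only the singular points $z=0$ and $z=\infty$. At the other singular
points the exponents are scalar and can be factored out. For the Coulomb field this gives
\begin{gather}
x=z,\qquad F=(1-x)^\kappa(1+x)^{-\nu}H,\qquad \nu=\sqrt{\kappa^2+4\gamma},\qquad \delta=\kappa-\nu,
\nonumber\\
A_1(t)=(\kappa+\nu)(2t+\delta),\qquad A_2(t)=(t+\delta)(t+\delta+1)-Q .
\label{IC}
\end{gather}
For the oscillator, with $s>0$ defined by $s(s+1)=\gamma$, it gives
\begin{gather}
x=z^2,\qquad F=(1-x)^\kappa(1+x)^{-s}H,\qquad \delta=2(\kappa-s),\nonumber\\
A_1(t)=(2\kappa+2s+1)(2t+\delta)+2B,\qquad A_2(t)=(t+\delta)(t+\delta+1)-Q .
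\label{IO}
\end{gather}

In model II, $U=(Q+2\Pi+2T\ch r)/\sh^2r+\Pi$. For $x=1-e^{-2r}$ and for $x=\tnh^2r$, the function
$1/\sh^2r$ is rational in $x$, while $\ch r/\sh^2r$ is a rational function times $\sqrt{1-x}$. The
substitution $F=(1-x)^{\Pi/2}H$ removes the root, because
\[
(1-x)^{-\Pi/2}\,T\,(1-x)^{\Pi/2}=(1-x)^{-1/2}\,\Pi T+(1-x)^{1/2}\,T\Pi .
\]
For the Coulomb field we obtain
\begin{gather}
x=1-e^{-2r},\qquad A_1(t)=t(2t-1+\Pi)-P+\Pi T-T\Pi-\gamma,\nonumber\\
A_2(t)=-t(t+\Pi)+T\Pi+\gamma+\tfrac14\kappa^2,
\label{IIC}
\end{gather}
and for the oscillator
\begin{gather}
x=\tnh^2r,\qquad A_1(t)=2t(t+\Pi)-Q-2T\Pi+\kappa^2-\gamma,\nonumber\\
A_2(t)=\gamma-(t+1)(t+2\Pi).
\label{IIO}
\end{gather}

For complex $t$ put $t_n=t+\eta n$, and define vectors $c_n^{(i)}(t)$ by $c_{-1}=0$, $c_0=v_i$ and
\begin{equation}
\big[t_n(t_n-1)-P\big]c_n=A_1(t_{n-1})\,c_{n-1}+A_2(t_{n-2})\,c_{n-2},\qquad n\ge1 .
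\label{rec}
\end{equation}
The $c_n$ are rational in $t$, with poles in a fixed discrete set. As $n\to\infty$, the recurrence
tends to $c_n=c_{n-2}$ in model I and to $c_n=2c_{n-1}-c_{n-2}$ in model II. In both cases the
limiting transfer matrix has spectral radius 1. Therefore $\|c_n\|\le C_\varepsilon(1+\varepsilon)^n$
for every $\varepsilon>0$, uniformly on compact sets that avoid the poles.

It follows that $\sum_nc_nx^{n+t/\eta}$ converges for $0<|x|<1$. It satisfies (\ref{canon}) up to the
single term $[t(t-1)-L_i(L_i+1)]\,v_i\,x^{t/\eta}$, which vanishes at $t_i^+=L_i+1$ and at
$t_i^-=-L_i$. Hence
\begin{equation}
H_i^\pm(x)=\operatorname*{Res}_{t=t_i^\pm}\ \frac1{t-t_i^\pm}\sum_{n=0}^\infty
c_n^{(i)}(t)\,x^{n+t/\eta}
\label{sol}
\end{equation}
are exact solutions, with leading terms $v_i\,x^{t_i^\pm/\eta}$.

If no difference $L_i-L_{i'}$, $i\neq i'$, is a multiple of $\eta$, then $H_i^+$ is simply the series
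evaluated at $t=L_i+1$. Otherwise the residue supplies the logarithmic terms. The $2d$ leading
exponents are distinct, so (\ref{sol}) is a fundamental system. A solution vanishes at $r=0$ exactly
when it is a combination of the $H_i^+$. Thus (\ref{sol}) is the general solution for all $k$ and $j$
under consideration.

For the monopole alone ($\gamma=0$) in model I, one may take $\nu=-\kappa$ in (\ref{IC}). Then
$A_1=0$, the odd coefficients vanish, and the even ones are ordered products:
\[
c_{2n}=\big[(t+2n)(t+2n-1)-P\big]^{-1}\big[(t+2n+2\kappa-2)(t+2n+2\kappa-1)-Q\big]c_{2n-2}.
\]
This is a matrix hypergeometric series. It is valid also for imaginary $\kappa$, that is, in the
continuous spectrum.

\section{The quantization condition}

Let $\mathbf H$ be the matrix with columns $H_i^+$, and let $\mathbf F$ be the corresponding matrix
solution of (\ref{main}). Continuation around $x=0$ preserves the space of solutions that vanish
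there, so it multiplies $\det\mathbf H$ by a constant. In view of the leading terms,
\begin{equation}
\det\mathbf H=x^{\sum_i(L_i+1)/\eta}\sum_{n=0}^\infty D_n(\kappa)\,x^n,
\label{det}
\end{equation}
and any logarithms cancel. Each $D_n$ is a finite expression obtained from (\ref{rec}). For example,
when $d=3$ and the residues are not needed,
\[
D_n=\sum_{n_1+n_2+n_3=n}\det\big(c^{(1)}_{n_1},c^{(2)}_{n_2},c^{(3)}_{n_3}\big),
\qquad c^{(i)}_n=c^{(i)}_n(L_i+1).
\]

Fix $\kappa>0$. At large $r$ the system is $F''=(\Lambda^2+O(e^{-r}))F$, where $\Lambda=\kappa$ in
model I and $\Lambda=\sqrt{\kappa^2+\Pi}$ in model II. The point $r=\infty$ is regular singular in the
variable $e^{-r}$. There are therefore matrix solutions $\mathbf F_\pm=(1+o(1))e^{\pm\Lambda r}$, with
asymptotics uniform for bounded $\operatorname{Im}r$.

Write $\mathbf F=\mathbf F_+J+\mathbf F_-J'$ with constant matrices $J,J'$. The solution $\mathbf Fu$
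is normalizable exactly when $Ju=0$. Since $\mathbf F_+^{-1}\mathbf F_-\to0$,
\[
\det\mathbf F=e^{r\tr\Lambda}\big(\det J+o(1)\big).
\]
In terms of $x$, this says that as $x\to1$
\begin{equation}
\det\mathbf H=(1-x)^{-p}\big(C_0\det J+o(1)\big),\qquad
p_{\rm I}=2d\kappa,\qquad p_{\rm II}=\frac{1+(d-1)\kappa+\sqrt{\kappa^2+1}}2,
\label{p}
\end{equation}
with a constant $C_0>0$. In model II, equation (\ref{canon}) has no other finite singular point
besides $0$ and $1$. In model I there is also $x=-1$, with exponents $0$ and $2\nu$ (Coulomb) or $0$
and $2s+1$ (oscillator). There $\mathbf H$ grows at most like a power of a logarithm.

We now use the following transfer theorem \cite[Sec.~VI.3 and VI.5]{FS}. Let $f=\sum f_nx^n$ be
holomorphic in the plane cut along $x\ge1$ and $x\le-1$. Suppose that $f=(1-x)^{-p}(f_*+o(1))$ near
$1$ and $f=O(|1+x|^{-p'})$ near $-1$, where $0<p'<p$. Then $n^{1-p}f_n\to f_*/\Gamma(p)$.

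Applied to the series in (\ref{det}), this shows that $n^{1-p}D_n\to C_0\det J/\Gamma(p)$. We have
obtained the following result.

\medskip\noindent
\emph{In both models and for both potentials, $E=E_\infty-\kappa^2/2M$ with $\kappa>0$ is a level if
and only if}
\begin{equation}
\lim_{n\to\infty}n^{1-p}D_n(\kappa)=0 .
\label{quant}
\end{equation}
\emph{The limit exists for every $\kappa>0$. The wave functions are $\mathbf Fu$ with $u\in\ker J$.}

\section{Three series of levels: the Coulomb and oscillator potentials}

Condition (\ref{quant}) is transcendental. Its roots can be located by means of (\ref{split}). The
operator $\cH_0=\cH-\Delta$ splits, in the basis $v_i$, into the scalar operators
\[
-\frac{d^2}{dr^2}+\frac{L_i(L_i+1)}{\sh^2r}-W .
\]
These are the hypergeometric problems of \cite{IS} and \cite[Secs.~11, 12]{Veko}, whose solution is
the same for any real $L_i\ge0$. With $n=0,1,\dots$, their levels are
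\begin{align}
E^0(N)&=-\frac{M\alpha^2}{2N^2}-\frac{N^2}{2M}, & N&=n+L_i+1<\sqrt\gamma,
\label{E0C}\\
E^0(N)&=N\sqrt{\frac KM+\frac1{4M^2}}-\frac{N^2+1/4}{2M}, & N&=2n+L_i+\tfrac32<\sqrt{\gamma+\tfrac14}.
\label{E0O}
\end{align}

The eigenvalues of $B$ lie among $-\ell$, $0$, $\ell+1$. By (\ref{split}),
$-\rho\ell\le\Delta(r)\le\rho(\ell+1)$ for all $r$. Arrange the true levels $E_1\le E_2\le\dots$ and
the levels $E^0_1\le E^0_2\le\dots$ of all series together, counting multiplicities. When a list ends,
continue it by $E_\infty$. The min--max principle gives, \emph{for all values of the parameters and
every index $l$,}
\begin{equation}
E^0_l-\frac{\rho\,\ell}{2M}\ \le\ E_l\ \le\ E^0_l+\frac{\rho\,(\ell+1)}{2M}.
\label{encl}
\end{equation}
In usual units the width of this interval is $\rho(2\ell+1)\hbar^2/2mR^2$, independently of the
strength of the potential.

Now let $\gamma\to\infty$ with $k,j,i,n$ fixed; this is the limit $R\to\infty$. Put
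$\varepsilon_\gamma=\gamma^{-2}$ for the Coulomb field and $\varepsilon_\gamma=\gamma^{-1/2}$ for the
oscillator. Suppose that $N$ belongs to one series only. Then the corresponding eigenvalue of $\cH_0$
is simple, and its distance from the rest of the spectrum is of order $1/\varepsilon_\gamma$. Since
$\Delta$ is bounded independently of $\gamma$, first-order perturbation theory has an error
$O(\varepsilon_\gamma)$ \cite{Kato}:
\[
2M(E-E^0)=\langle\Delta\rangle+O(\varepsilon_\gamma).
\]
By (\ref{split}), $\|\Delta(r)-\rho B\|\le C\tnh^2r$. It remains to check that
$\langle\tnh^2r\rangle=O(\varepsilon_\gamma)$ in the unperturbed state.

For the oscillator, the Hellmann--Feynman formula gives
$\langle\tnh^2r\rangle=N/\sqrt{\gamma+1/4}$. For the Coulomb field the eigenfunction is
\[
x^{L_i+1}e^{-\kappa_0r}\,{}_2F_1(-n,\,n+2L_i+2+\kappa_0;\,2L_i+2;\,x),
\qquad x=1-e^{-2r},\quad\kappa_0=\frac\gamma N-N .
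\]
Multiplied by $\gamma^{L_i+1}$ and viewed as a function of $\gamma r$, it tends to a nonzero limit
under a fixed exponentially decreasing bound. Hence $\langle r^2\rangle=O(\gamma^{-2})$. In both cases
\begin{equation}
2ME=2ME^0(N)+\rho\beta_i+O(\varepsilon_\gamma),\qquad \beta_i=v_i^TBv_i .
\label{shift}
\end{equation}

To find $\beta_i$, note that the eigenvalues $\lambda^2+\xi$ of $Q+2tB$ satisfy
$(\xi-2t)(\xi^2-k^2)=4t^2(\lambda^2\xi+k^2)$, and that $d\xi_i/dt=2\beta_i$ at $t=1$. This gives
\begin{equation}
\beta_i=\frac{\xi_i^2+4\lambda^2\xi_i+3k^2}{3\xi_i^2-4\xi_i-4\lambda^2-k^2}.
\label{beta}
\end{equation}
In usual units $\gamma=me^2R/\hbar^2$ or $\gamma=mKR^4/\hbar^2$, and (\ref{shift}) becomes (\ref{I1})
and (\ref{I2}).

\section{Absence of the monopole: the spectra of the Heun equations}

For $k=0$ the matrix $B$ commutes with $P$, and
\[
(L_i,\beta_i)=(j+1,\,j+1),\qquad(j,\,0),\qquad(j-1,\,-j).
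\]
The perturbation $\rho B$ then does not mix the series, so (\ref{shift}) holds also when values of $N$
coincide. In model I the system decouples into
\begin{equation}
-F''+\left(\frac{L_i(L_i+1)}{\sh^2r}+\frac{\beta_i}{1+\ch r}-W\right)F=-\kappa^2F .
\label{heun}
\end{equation}
The first and third of these equations are the Heun problems of \cite[Secs.~11, 12]{Veko}. The levels
proposed there are $E^0(N)$, with the values of $N$ shown below. The last column gives the values that
enter (\ref{shift}).
\[
\begin{array}{l|c|l|l}
&L_i&N\text{ proposed in \cite{Veko}}&N\text{ in (\ref{shift})}\\ \hline
\text{Coulomb}&j+1&j+3/2+n/2&j+2+n\\
&j-1&j+1/2+n/2&j+n\\ \hline
\text{oscillator}&j+1&j+2+n&j+5/2+2n\\
&j-1&j+1+n&j+1/2+2n
\end{array}
\]

Fix a proposed value of $N$ and let $\gamma\to\infty$. If $N$ does not occur in the last column, then
(\ref{encl}), applied to (\ref{heun}), shows that the distance from $2ME^0(N)$ to the true values of
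$2ME$ tends to infinity. If $N$ does occur, this distance tends to $|\beta_i|/2\ne0$ by (\ref{shift}).
Thus \emph{each of the proposed values fails to be a level of its equation once $\gamma$ is large
enough.}

The lowest proposed Coulomb value for $L_i=j+1$ fails for every $\gamma$. Here $\beta_i>0$. If
$\gamma\le(j+2)^2$, the equation has no level at all. Otherwise all its levels lie above $E^0(j+2)$,
which exceeds $E^0(j+3/2)$.

\section{Large values of $j$: an infinite series of weakly bound states}

At fixed $\gamma$ the lists (\ref{E0C}) and (\ref{E0O}) are empty for large $j$. We show that $\cH$
nevertheless has a level. In this section $j\ge|k|+1$, so that $\ell\ge1$. Integrals without limits
are taken over $0<r<\infty$. The constants $C$ and the symbols $O(\cdot)$ depend only on $k$ and
$\gamma$, and estimates containing them are meant for large $\lambda$.

Make the orthogonal change of components
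\[
X=\frac{aF_1+bF_3}\lambda,\qquad Y=\frac{bF_1-aF_3}\lambda,\qquad Z=-F_2 .
\]
With $\sigma=k/\lambda$ and $\tau^2=\lambda^2-\sigma^2$, $\tau>0$, the form (\ref{q}) becomes
\begin{gather}
q=q_0[X,Z]+\int\left(|Y'|^2+\frac{|\sigma X+\tau Y|^2}{\sh^2r}\right)dr,\nonumber\\
q_0=\int\left(\Big|X'-\frac{\lambda Z}{\sh r}\Big|^2+\Big|Z'+hZ-\frac{\lambda X}{\sh r}\Big|^2\right)dr .
\label{qXYZ}
\end{gather}

\paragraph{The threshold solution.}
Both squares in $q_0$ vanish on the pair $X_0$, $Z_0=\lambda^{-1}\sh r\,X_0'$, where
\[
\text{I:}\quad X_0=\tnh^\ell\frac r2\,;\qquad
\text{II:}\quad X_0={\rm const}\cdot\tnh^\ell r\;
{}_2F_1\Big(\frac\ell2,\frac{\ell+1}2;\ell+\frac32;\tnh^2r\Big).
\]
In model II, $X_0$ is the regular solution of $(\sh^2r\,X_0')'=\lambda^2X_0$. In both models $X_0$
increases to a finite limit, which we normalize to $1$.

The positive ratio $y=Z_0/X_0$ satisfies
\[
\sh r\;y'=\lambda(1-y^2)-y\,h\sh r,\qquad y(0)=\ell/\lambda\in(\tfrac12,1),
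\qquad 1\le h\sh r\le\ch r .
\]
Define $r_0$ by $\ch r_0=\lambda/2$. At $y=1$ we would have $y'<0$. At $y=1/2$ with $r\le r_0$ we would
have $y'>0$. Hence $y<1$ everywhere and $y>1/2$ for $r\le r_0$.

Now integrate $X_0'/X_0=\lambda y/\sh r$, noting that $\tnh^\lambda(r_0/2)\to e^{-2}$. This gives
\begin{equation}
\tnh^\lambda\frac r2\le X_0\le1,\qquad X_0^2\le C\tnh^\lambda\frac r2,\qquad
X_0^{-2}-1\le Ce^{r_0-r}\quad(r\ge r_0).
\label{X1}
\end{equation}
Moreover, $(\sh r\,X_0^{-2})'=(\ch r-2\lambda y)X_0^{-2}\le-\frac\lambda2X_0^{-2}$ for $r\le r_0$.
Therefore
\begin{equation}
\int_r^{r_0}\frac{dr'}{X_0^2(r')}\le\frac{2\sh r}{\lambda X_0^2(r)}\qquad(r\le r_0).
\label{X2}
\end{equation}
Since $\int\tnh^\lambda(r/2)\sh^{-2}r\,dr=1/(\lambda^2-1)$, the bounds (\ref{X1}) also give
\begin{equation}
\sigma^2\int\frac{X_0^2}{\sh^2r}\,dr=O(\lambda^{-4}).
\label{X3}
\end{equation}

Put $\omega=X_0^2$ in model I and $\omega=X_0^2+Z_0^2$ in model II. In both cases
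$X_0^2\le\omega\le2X_0^2$. We claim that
\begin{equation}
I\equiv\int W\omega\,dr=\frac{\rho^2\gamma}{\lambda^2}\big(1+O(1/\lambda)\big).
\label{Iint}
\end{equation}
In model I, for the two potentials,
\[
I=2\gamma\int_0^1z^{2\ell-1}\frac{1-z}{1+z}\,dz\qquad\text{or}\qquad
I=2\gamma\int_0^1z^{2\ell}\frac{1-z^2}{(1+z^2)^2}\,dz .
\]
Expansion at $z=1$ gives $\gamma/4\ell^2+O(\ell^{-3})$ for both.

In model II, $\lambda^2\omega=(\sh^2r\,X_0X_0')'$, and so $\lambda^2I=-\int W'\sh^2r\,X_0X_0'\,dr$. For
the Coulomb field $-W'\sh^2r=2\gamma$, and $I=\gamma/\lambda^2$ exactly. For the oscillator
$-W'\sh^2r=2\gamma\tnh^3r$. One more integration by parts gives
$\lambda^2I=\gamma-3\int WX_0^2\tnh^2r\,dr$, which lies between $\gamma-3I$ and $\gamma$. This proves
(\ref{Iint}).

\paragraph{Existence of a level.}
Take the trial function $(X,Y,Z)=e^{-\kappa r}(X_0,0,Z_0)$, which lies in the form domain. On it
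$q_0=\kappa^2\|F\|^2$, so
\begin{equation}
\langle F,(\cH+\kappa^2)F\rangle=\int e^{-2\kappa r}
\left((2\kappa^2-W)(X_0^2+Z_0^2)+\frac{\sigma^2X_0^2}{\sh^2r}\right)dr .
\label{trial}
\end{equation}
Here $X_0^2+Z_0^2=C_1\omega$, with $C_1=1+\ell^2/\lambda^2$ in model I and $C_1=1$ in model II. Using
$e^{-2\kappa r}\ge1-2\kappa r$, we find that (\ref{trial}) divided by $C_1$ is at most
\begin{equation}
\kappa+2\kappa^2\!\int(\omega-X_0^2)\,dr-I+2\kappa\!\int rW\omega\,dr
+\sigma^2\!\int\frac{X_0^2}{\sh^2r}\,dr .
\label{trial2}
\end{equation}

The first integral vanishes in model I. In model II it is $O(\lambda)$, because
$(Z_0\sh r)'=\lambda X_0$ implies $Z_0^2\le Z_0\le\lambda r/\sh r$. By the Cauchy--Schwarz inequality,
the second integral is at most $(2I\int r^2W\,dr)^{1/2}=O(1/\lambda)$. The last term is estimated in
(\ref{X3}). Thus, for $\kappa\le I$, the expression (\ref{trial2}) is at most
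$\kappa(1+C/\lambda)-I+C\lambda^{-4}$.

This is negative for $\kappa=I(1-C'/\lambda)$ with a sufficiently large constant $C'$. Consequently
there is a level, and its parameter $\kappa_j$ satisfies
\begin{equation}
\kappa_j\ge I\,(1-C'/\lambda).
\label{lower}
\end{equation}

\paragraph{Reduction to a scalar inequality.}
For the opposite estimate it suffices to consider smooth $F$ with compact support in $(0,\infty)$,
since these form a core. Let $\mu=W\sh^2r\le\gamma<\tau^2$. Minimizing over $Y$ at each point gives
\[
|\sigma X+\tau Y|^2-\mu|Y|^2\ge-\frac{\sigma^2\mu}{\tau^2-\mu}|X|^2\ge-\zeta\mu|X|^2,
\qquad\zeta=\frac{\sigma^2}{\tau^2-\gamma}=O(\lambda^{-4}).
\]
Hence, for every $\kappa\ge0$,
\begin{equation}
\langle F,(\cH+\kappa^2)F\rangle\ge q_0[X,Z]
+\int\big(\kappa^2-(1+\zeta)W\big)\big(|X|^2+|Z|^2\big)dr .
\label{noY}
\end{equation}

In model I, rotate $(X,Z)$ into the component $f$ along the constant direction $(\lambda,\ell)$ and the
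orthogonal component $\tilde f$. With $f=X_0u$,
\[
q_0=\int\left(\Big|f'-\frac{\ell f}{\sh r}\Big|^2
+\Big|\tilde f'+\frac{(\ell+1)\tilde f}{\sh r}\Big|^2\right)dr
\ge\int\left(X_0^2|u'|^2+\frac{(\ell+1)^2}{\sh^2r}|\tilde f|^2\right)dr .
\]
By (\ref{W}), the last term dominates $(1+\zeta)W|\tilde f|^2$ for large $\lambda$.

In model II, put $X=X_0u$ and $Z=Z_0v$. The off-diagonal potential in $q_0$ is
$-2\lambda\ch r/\sh^2r$, and $(X_0,Z_0)$ solves the Euler--Lagrange equations of $q_0$. Integration by
parts therefore gives
\[
q_0=\int\left(X_0^2|u'|^2+Z_0^2|v'|^2+\frac{2\lambda\ch r}{\sh^2r}X_0Z_0|u-v|^2\right)dr .
\]
We use $|v|^2\le(1+\gamma/\lambda)|u|^2+(1+\lambda/\gamma)|u-v|^2$ and
$WZ_0^2\le\gamma X_0Z_0/\sh^2r$. The contribution of $|u-v|^2$ to the potential term in (\ref{noY}) is
then absorbed by $q_0$, as soon as $(1+\zeta)(\lambda+\gamma)\le2\lambda$.

In both models we arrive at
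\begin{equation}
\langle F,(\cH+\kappa^2)F\rangle\ge\cE_\kappa[u]-\Big(1+\frac C\lambda\Big)\int W\omega|u|^2dr,
\qquad\cE_\kappa[u]=\int X_0^2\big(|u'|^2+\kappa^2|u|^2\big)dr,
\label{scalar}
\end{equation}
where $u$ depends linearly on $F$.

\paragraph{Uniqueness and position of the level.}
Suppose first that $u(r_0)=0$. Then $|u(r)|^2\le\cE_0[u]\,\big|\int_r^{r_0}X_0^{-2}dr'\big|$. By
(\ref{W}), (\ref{X1}) and (\ref{X2}),
\[
\int W\omega|u|^2dr\le\cE_0[u]\left(\frac4\lambda\int W\sh r\,dr
+C\int_{r_0}^\infty(r-r_0)W\,dr\right)\le\frac C\lambda\,\cE_0[u].
\]
So for large $\lambda$ the form of $\cH$ is nonnegative on a subspace of codimension one in the core.
Hence $\cH$ has at most one negative eigenvalue, counted with multiplicity.

For arbitrary $u$ and $\kappa>0$, write
$u(r)=\int_r^\infty e^{-\kappa(r'-r)}\big(\kappa u-u'\big)(r')\,dr'$. The Cauchy--Schwarz inequality
gives
\[
|u(r)|^2\le\cE_\kappa[u]\Big(\frac1\kappa+2g(r)\Big),\qquad
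g(r)=\int_r^\infty\big(X_0^{-2}-1\big)dr'\le\frac{2\sh r}{\lambda X_0^2(r)}+C,
\]
where the bound on $g$ follows from (\ref{X1}) and (\ref{X2}). By (\ref{W}) and (\ref{Iint}),
$\int W\omega g\,dr=O(1/\lambda)$. Therefore
\[
\int W\omega|u|^2dr\le\Big(\frac I\kappa+\frac C\lambda\Big)\cE_\kappa[u].
\]
By (\ref{scalar}), $\cH+\kappa^2\ge0$ for $\kappa=I(1+C'/\lambda)$ with $C'$ large enough. Thus
$\kappa_j\le I(1+C'/\lambda)$. Combining this with (\ref{lower}), (\ref{Iint}) and $\lambda=j+O(1)$, we
obtain the following result.

\medskip\noindent
\emph{Fix any $k$ and any $\gamma>0$. In both models and for both potentials, every sufficiently large
$j$ carries exactly one level, and}
\begin{equation}
E_j=E_\infty-\frac{\rho^4\gamma^2}{2Mj^4}\,\big(1+O(1/j)\big).
\label{tower}
\end{equation}
\emph{In particular, the number of bound states is infinite.}

\medskip
In usual units, (\ref{tower}) is (\ref{I3}) for the Coulomb field. The leading binding energy there
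does not depend on $R$, although the value of $j$ at which the asymptotics sets in does. For the
oscillator,
\[
E_j=\frac{KR^2}2-\rho^4\,\frac{mK^2R^6}{2\hbar^2}\,\frac{1+O(1/j)}{j^4}.
\]

The trial function also gives information at small $j$. Letting $\kappa\to0$ in (\ref{trial2}) shows
that a level exists whenever $I>\sigma^2\int X_0^2\sh^{-2}r\,dr$. For $k=0$ this holds for
\emph{every} $j\ge1$ and every $\gamma>0$. In model II, two integrations by parts give
\[
\int\frac{X_0^2}{\sh^2r}\,dr<\int\frac{\omega}{\sh^2r}\,dr
=\frac1{\lambda^2}\left(1+\int\frac{X_0^2}{\sh^2r}\,dr\right),
\]
so the integral on the left is less than $1/(\lambda^2-1)$. In this model the Coulomb field therefore
binds the particle in every sector $j\ge|k|+1$ for which $\gamma\,[\,j(j+1)-k^2-1\,]\ge k^2$.

The origin of these states is geometric. In model II with $k=0$, the pair $(X_0,Z_0)$ is the gradient
of a bounded harmonic function. It has zero curl and zero divergence, and it lies at the bottom of the
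spectrum of the Laplacian on 1-forms, which is zero in this space \cite{Donnelly}. There is one such
solution for each $j\ge1$. The potential acts on it at order $j^{-2}$, by (\ref{Iint}), whereas the
monopole disturbs it only at order $j^{-4}$, by (\ref{X3}).

\section{Summary}

We have studied the Pauli equation for a spin 1 particle in the Lobachevsky space, in the field of a
monopole and a Coulomb or oscillator potential. The treatment covers all the coupled sectors
$j\ge|k|$, for the modified equation of \cite{Veko} and for the original DKP equation. The general
solution is given by the series (\ref{sol}), and the levels are exactly the roots of (\ref{quant}).

The three flat-space series continue to the curved space. They obey the bounds (\ref{encl}) for all
values of the parameters, and their first curvature correction contains the spin term (\ref{beta}).
Without the monopole, these results replace the spectra obtained from a single polynomial condition
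for Heun functions.

The spin also changes the spectrum qualitatively. Every large $j$ carries one weakly bound level
(\ref{tower}), so the number of bound states is infinite for any monopole charge and any strength of
the potential.

The exact condition (\ref{quant}) is transcendental, and the closed formulas for the levels are
asymptotic, with the remainders stated. The relativistic system of ten radial equations has not been
solved here.

\end{document}
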